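\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\rmu}{\overleftarrow{\mu}}
\newcommand{\rnu}{\overleftarrow{\nu}}
\newcommand{\ldim}{\underline{\dim}_{\mathrm M}}
\newcommand{\udim}{\overline{\dim}_{\mathrm M}}
\newcommand{\dimL}{\dim_{\mathrm L}}

\title{A short proof of the convergence rate of the chaos game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
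B\'ar\'any, Jurga and Kolossv\'ary proved that, on an attractor of positive lower dimension, the almost sure growth exponent of the cover time of the chaos game is the Minkowski dimension of a measure, provided that the driving process has exponentially decaying correlations. We give a short, self-contained proof. A count of last visits replaces all estimates involving the rate of decay, so the theorem extends to every $\phi$-mixing process. The two tail bounds behind the proof also give the known estimates for the expected cover time by integration. An example shows that the assumption on the lower dimension cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Barnsley's \emph{chaos game}~\cite{Barnsley} draws the attractor of an \emph{iterated function system} (IFS) by applying randomly chosen maps of the system, one after another, to a single point. Its running time at resolution $r$ is the \emph{cover time}, the number of steps until the orbit has come within distance $r$ of every point of the attractor.

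Jurga and Morris~\cite{JM} estimated the expected cover time for self-similar sets with the open set condition when the maps are chosen independently. B\'ar\'any, Jurga and Kolossv\'ary~\cite{BJK} then treated general contractions and dependent choices. They showed that the cover time is governed by the ball of least measure at each scale, and their theorem is the subject of this note. For interval maps, Jurga and Todd~\cite{JT} studied the expected cover time using transfer operators, and Zhao~\cite{Zhao} obtained the almost sure law under exponential $\psi$-mixing by adapting the proof in~\cite{BJK}. We know of no other proof of the almost sure law.

\subsection*{Setup}
Let $f_1,\ldots,f_N$ be maps of $\R^d$ with a common Lipschitz constant $a\in(0,1)$, and let $\Lambda=\bigcup_i f_i(\Lambda)$ be their attractor. No separation, smoothness or injectivity is required. We exclude the case where $\Lambda$ is a point, and rescale so that $\Lambda$ has diameter $1$. All balls are open.

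A sequence $\ii=i_1i_2\ldots$ in $\Sigma=\{1,\ldots,N\}^{\N}$ and a point $x_0\in\Lambda$ determine the orbit $x_n=f_{i_n}(x_{n-1})$ and the cover time
\[
T_r(\ii,x_0):=\inf\{n\geq0:\ \Lambda\subseteq B(x_0,r)\cup\dots\cup B(x_n,r)\}.
\]
By compactness, this is the first time that the orbit is at Hausdorff distance less than $r$ from $\Lambda$.

The sequence $\ii$ is drawn from a probability measure $\mu$ that is invariant under the left shift $\sigma$. The \emph{reversed measure} is given on cylinders by $\rmu([j_1\ldots j_n])=\mu([j_n\ldots j_1])$. We write $\pi(\jj)$ for the unique point of $\bigcap_n f_{j_1}\circ\dots\circ f_{j_n}(\Lambda)$ and put $\rnu:=\pi_*\rmu$.

The hypothesis of~\cite{BJK} is \emph{one-sided exponential decay}: for some $\kappa,\varepsilon>0$, all finite words $u,v$ and all $g\geq0$,
\begin{equation}\label{eq:decay}
\mu\big([u]\cap\sigma^{-|u|-g}[v]\big)\leq(1+\kappa2^{-\varepsilon g})\,\mu([u])\,\mu([v]).
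\end{equation}
We need only a single integer $g\geq0$ such that
\begin{equation}\label{eq:gap}
\mu(E\cap F)\leq\mu(E)\big(\mu(F)+\tfrac14\big)
\end{equation}
whenever, for some $n$, the event $E$ is determined by $i_1,\ldots,i_n$ and the event $F$ by finitely many of $i_{n+g+1},i_{n+g+2},\ldots$. Summing \eqref{eq:decay} over the cylinders that make up $E$ and $F$ gives \eqref{eq:gap} as soon as $\kappa2^{-\varepsilon g}\leq1/4$. By definition, \eqref{eq:gap} also holds for every $\phi$-mixing measure, however slowly it mixes; see~\cite{Bradley} for this notion.

\subsection*{Main contribution}
We prove the theorem of~\cite{BJK} from two elementary tail bounds and the first Borel--Cantelli lemma. Three things make the argument simpler than the earlier one.
\begin{enumerate}
\item In~\cite{BJK,Zhao} each attempt to hit a ball costs a multiplicative mixing error, which must be kept below the measure of the ball. The gap between attempts is therefore tuned to the scale, the dimension and the rate of decay. We instead count last visits (Lemma~\ref{lem:hit}). No errors accumulate, and one fixed gap serves at all scales.
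\item We locate $x_n$ by its last $k$ symbols, with the same $k$ everywhere on $\Lambda$. This removes the stopping-time partitions, the symbolic balls and the coding of $x_0$. No packings or box-counting estimates are needed, and the lower bound concerns one fixed ball rather than a target that depends on the orbit.
\item Both bounds compare the cover time directly with the least measure of a ball, and no Minkowski dimension appears in them. Hence there are no extremal subsequences or auxiliary exponents to choose. The bounds on the expectation follow by integration, without the version of Matthews' method developed in~\cite[Section~4]{BJK}.
\end{enumerate}

Several ideas are borrowed. The first moment estimate for the lightest ball, the use of lower dimension to discount the start of the orbit, and the union bound over a net are from~\cite{BJK}. The threshold with summable error $k^{-2}$ is used in the same way in~\cite{Zhao}. Decomposing by the last visit is classical and underlies Kac's recurrence theorem~\cite{Kac}. Hitting a set with fixed probability and then repeating the attempt is standard in the study of hitting times; see for instance~\cite{Abadi,GS}.

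\subsection{Minkowski dimension of measures}
Let
\[
m(r):=\inf_{y\in\Lambda}\rnu(B(y,r)).
\]
Following Falconer, Fraser and K\"aenm\"aki~\cite{FFK}, $\udim(\rnu)$ is the infimum of those $\alpha\geq0$ for which there is $b>0$ with $m(r)\geq br^\alpha$ for all $0<r<1$. For $\ldim(\rnu)$ the inequality is required only along some sequence $r\to0$. We set $\inf\emptyset=\infty$, so both are infinite if $\rnu$ is not fully supported on $\Lambda$. As observed in~\cite{BJK},
\begin{equation}\label{eq:mink}
\ldim(\rnu)=\liminf_{r\to0}\frac{\log m(r)}{\log r}
\quad\text{and}\quad
\udim(\rnu)=\limsup_{r\to0}\frac{\log m(r)}{\log r}.
\end{equation}
Indeed, if $m(r)\geq br^\alpha$ then the quotient is at most $\alpha+o(1)$, and if the quotient is less than $\alpha$ then $m(r)>r^\alpha$. Since $m$ is monotone, radii bounded away from $0$ affect only $b$.

\section{Main results}

The \emph{lower dimension} $\dimL\Lambda$ is the supremum of those $\delta\geq0$ for which there is $c\in(0,1]$ such that, for all $y\in\Lambda$ and $0<\rho<r\leq1$,
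\begin{equation}\label{eq:lowerdim}
\text{at least $c(r/\rho)^\delta$ balls of radius $\rho$ are needed to cover $\Lambda\cap B(y,r)$.}
\end{equation}
Covering by sets of diameter $\rho$, as in~\cite{BJK}, changes only the constant $c$.

\begin{thm}\label{thm:main}
Suppose that $\dimL\Lambda>0$ and that the invariant measure $\mu$ satisfies \eqref{eq:decay}, or merely \eqref{eq:gap}. Then for $\mu$-almost every $\ii$, simultaneously for all $x_0\in\Lambda$,
\[
\liminf_{r\to0}\frac{\log T_r(\ii,x_0)}{-\log r}=\ldim(\rnu)
\quad\text{and}\quad
\limsup_{r\to0}\frac{\log T_r(\ii,x_0)}{-\log r}=\udim(\rnu).
\]
\end{thm}

A Bernoulli measure equals its reversal, so in that case $\rnu$ is simply $\pi_*\mu$.

\begin{rem}
Under \eqref{eq:decay} this is \cite[Theorem~2.1]{BJK}. The extension to \eqref{eq:gap} answers the part of \cite[Question~6.1]{BJK} that asks for a weaker mixing assumption. In \cite[Remark~2.3]{BJK} it is suggested that $\dimL\Lambda>0$ should be unnecessary. Proposition~\ref{prop:example} shows that it cannot be omitted.
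\end{rem}

The next statement recovers the estimates of \cite[Theorem~2.4]{BJK}, written in terms of $m$ and up to the values of the constants.

\begin{thm}\label{thm:mean}
Let $\mu$ be invariant. There are constants $C_1,C_2$ such that the following hold for all sufficiently small $\rho>0$ and all $x_0\in\Lambda$.
\begin{enumerate}[(a)]
\item If $\mu$ satisfies \eqref{eq:gap}, then $\E_\mu T_\rho(\cdot,x_0)\leq C_1(\log(1/\rho))^2/m(\rho/3)$.
\item If $\dimL\Lambda>0$, then $\E_\mu T_\rho(\cdot,x_0)\geq 1/(2m(R))$, where $R=C_2\,\rho\,(\log(1/\rho))^{2/\dimL\Lambda}$.
\end{enumerate}
\end{thm}

\subsection*{Structure of paper}
The whole proof of Theorem~\ref{thm:main} is in Section~\ref{sec:proof}. The later sections are supplements: Section~\ref{sec:mean} deduces Theorem~\ref{thm:mean}, Section~\ref{sec:notes} tests the two hypotheses against examples, and Section~\ref{sec:open} records a question.

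\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $0<r\leq1$ and let $k\geq1$ be an integer with $a^k\leq r$. For $n\geq k$ consider the random set
\[
\Lambda_n:=f_{i_n}\circ f_{i_{n-1}}\circ\dots\circ f_{i_{n-k+1}}(\Lambda).
\]
It has diameter at most $r$, and it contains $x_n$ whatever the starting point. By invariance of $\mu$, it is distributed as $f_{j_1}\circ\dots\circ f_{j_k}(\Lambda)$ with $\jj$ drawn from $\rmu$. The latter set contains $\pi(\jj)$, so for every ball $B(y,R)$,
\begin{equation}\label{eq:window}
\rnu(B(y,R))\leq\mu\{\Lambda_n\text{ meets }B(y,R)\}\leq\rnu(B(y,R+r)).
\end{equation}

Here are the two tail bounds, for any such $r$ and $k$. The events in them depend on finitely many symbols and so are measurable.

\begin{prop}\label{prop:lower}
Suppose that \eqref{eq:lowerdim} holds with $\delta>0$, and let $\rho>0$ satisfy $c(r/\rho)^\delta>k$. Then for every $t>0$,
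\[
\mu\{\ii:\ T_\rho(\ii,x_0)\leq t\text{ for some }x_0\in\Lambda\}\leq t\,m(3r).
\]
\end{prop}

\begin{prop}\label{prop:upper}
Suppose that \eqref{eq:gap} holds and $m(r)>0$, and let $M=\lceil4/m(r)\rceil$. Then for every integer $s\geq1$,
\[
\mu\{\ii:\ T_{3r}(\ii,x_0)>sM(k+g)\text{ for some }x_0\in\Lambda\}\leq N^k(3/4)^s.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $c,\delta>0$ as in \eqref{eq:lowerdim}. Take $r=a^k$ and $\rho=\rho_k:=a^kk^{-2/\delta}$, so that Proposition~\ref{prop:lower} applies for $k>1/c$. If $m$ vanishes at some radius, that proposition shows that for large $k$, almost surely, $T_{\rho_k}=\infty$ for all $x_0$. All four quantities in the theorem are then infinite.

Otherwise, take $t=1/(k^2m(3a^k))$ and $s=k^2$. The resulting bounds $k^{-2}$ and $N^k(3/4)^{k^2}$ are summable. By the Borel--Cantelli lemma, for almost every $\ii$ there is $k_0$ such that
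\begin{equation}\label{eq:sandwich}
T_{\rho_k}(\ii,x_0)>\frac{1}{k^2\,m(3a^k)}
\quad\text{and}\quad
T_{3a^k}(\ii,x_0)\leq\frac{k^4}{m(a^k)}
\qquad\text{for all }k\geq k_0,\ x_0\in\Lambda.
\end{equation}

Each of the decreasing sequences $r_k=\rho_k$, $a^k$, $3a^k$ satisfies $\log r_k\sim k\log a$. Let $G(r)$ be either $T_r(\ii,x_0)$ or $1/m(r)$. Then $G$ is monotone, and $G\geq1$ near $0$. Placing $r$ between $r_{k+1}$ and $r_k$, we see that $\log G(r)/\log(1/r)$ has the same lower and upper limits as $\log G(r_k)/(k\log(1/a))$. Now take logarithms in \eqref{eq:sandwich} and divide by $k\log(1/a)$. The powers of $k$ disappear in the limit, so the two choices of $G$ give the same lower limit and the same upper limit. By \eqref{eq:mink}, this is the assertion.
\end{proof}

\subsection{Lower bound, proof of Proposition~\ref{prop:lower}}

Fix $y\in\Lambda$, and note that $\rho<r$ because $c\leq1$. By \eqref{eq:lowerdim}, the $k$ balls of radius $\rho$ about $x_0,\ldots,x_{k-1}$ cannot cover $\Lambda\cap B(y,r)$. So if $T_\rho(\ii,x_0)\leq t$, then some $x_n$ with $k\leq n\leq t$ lies in $B(y,2r)$, and hence $\Lambda_n$ meets $B(y,2r)$. This conclusion does not involve $x_0$. By \eqref{eq:window} and a union bound over $n$, it has probability at most $t\,\rnu(B(y,3r))$. Take the infimum over $y$. \qed

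\subsection{Upper bound, proof of Proposition~\ref{prop:upper}}

Mixing is used only in the following lemma.

\begin{lma}\label{lem:hit}
Assume \eqref{eq:gap}. Let $W$ be a set of words of length $k$ whose cylinders have total measure $p>0$, and let $M\geq4/p$ and $s\geq1$ be integers. Then the probability that no word of $W$ occurs within the first $sM(k+g)$ symbols of $\ii$ is at most $(3/4)^s$.
\end{lma}

\begin{proof}
Let $A_j$ be the event that a word of $W$ ends at position $j(k+g)$. These events have probability $p$ and depend on blocks of symbols separated by gaps of length $g$. Put $h=\mu(A_1\cup\dots\cup A_M)$. By \eqref{eq:gap}, the probability that $A_j$ is the last of $A_1,\ldots,A_M$ to occur is
\[
p-\mu\big(A_j\cap(A_{j+1}\cup\dots\cup A_M)\big)\geq p\big(\tfrac34-h\big).
\]
These $M$ possibilities are disjoint, so $Mp(\frac34-h)\leq1$, and therefore $h\geq\frac12$.

Split $A_1,\ldots,A_{sM}$ into $s$ consecutive groups of $M$, and say that a group fails if none of its events occurs. By invariance, each group fails with probability $1-h\leq\frac12$. By \eqref{eq:gap} and induction, all $s$ groups fail with probability at most $(\frac12+\frac14)^s$.
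\end{proof}

Choose one point from each of the $N^k$ sets $f_{j_1}\circ\dots\circ f_{j_k}(\Lambda)$. Every point of $\Lambda$ is at distance at most $r$ from a chosen point. For a chosen point $y$, let $W_y$ be the set of words $i_1\ldots i_k$ for which $\Lambda_k$ meets $B(y,r)$. By \eqref{eq:window}, their cylinders have total measure at least $m(r)$. If a word of $W_y$ ends at position $n$, then $\Lambda_n$ meets $B(y,r)$, so $x_n\in B(y,2r)$ for every $x_0$. By Lemma~\ref{lem:hit}, outside an event of probability at most $N^k(3/4)^s$, this happens for every chosen $y$ by time $sM(k+g)$. The balls of radius $3r$ about the orbit then cover $\Lambda$. \qed

\section{Expected cover time, proof of Theorem~\ref{thm:mean}}\label{sec:mean}

For (a), take $r=\rho/3$ and $k=\lceil\log r/\log a\rceil$. We may assume that $m(r)>0$. Proposition~\ref{prop:upper} gives
\[
\E_\mu T_\rho(\cdot,x_0)\leq M(k+g)\sum_{s\geq0}\min\{1,N^k(3/4)^s\}=O\big(k^2/m(r)\big).
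\]
For (b), take $\delta=\frac12\dimL\Lambda$, $k=\lceil\log\rho/\log a\rceil$ and $r=\rho(2k/c)^{1/\delta}$. For small $\rho$ we have $a^k\leq r\leq1$, and $3r\leq R$ for a suitable $C_2$. Proposition~\ref{prop:lower} gives
\[
\E_\mu T_\rho(\cdot,x_0)\geq\int_0^{1/m(R)}\big(1-t\,m(R)\big)\,dt=\frac1{2m(R)},
\]
with the value $\infty$ if $m(R)=0$. \qed

\section{Notes on the hypotheses}\label{sec:notes}

\subsection{Positive lower dimension}
If the attractor is sparse enough, the starting point alone can account for the lightest ball at every scale.

\begin{prop}\label{prop:example}
There are two contractions of $\R$, an invariant measure $\mu$ satisfying \eqref{eq:decay} and a point $x_0\in\Lambda$ such that $\rnu$ is fully supported on $\Lambda$ and, for $\mu$-almost every $\ii$,
\[
\limsup_{r\to0}\frac{\log T_r(\ii,x_0)}{-\log r}\leq1<2\leq\udim(\rnu).
\]
\end{prop}

\begin{proof}
Let $f_1(x)=\min\{x^2,1/16\}$ and $f_2(x)=1/4$. The attractor, which we do not rescale, is $\{0,t_0,t_1,\ldots\}$, where $t_0=1/4$ and $t_{j+1}=t_j^2$. Let $(Z_n)_{n\in\mathbb Z}$ be the stationary Markov chain on $\{0,1,\ldots\}$ that moves from $j$ to $j+1$ with probability $t_j$, and to $0$ otherwise. Its stationary law is $w_j=t_j/S$, where $S=\sum_jt_j\in[1/4,1/3]$. Put $i_n=2$ if $Z_n=0$ and $i_n=1$ otherwise, and let $\mu$ be the law of $i_1i_2\ldots$.

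The sequence $i_0i_{-1}\ldots$ has law $\rmu$ and begins with the word $1^{Z_0}2$, so $\rnu(\{t_j\})=w_j$. Thus $\rnu$ has full support, and $m(t_j)\leq\rnu(B(0,t_j))\leq8t_j^2$. This gives $\udim(\rnu)\geq2$.

To check \eqref{eq:decay}, let $P_j(v)$ be the probability that the symbols following a visit to state $j$ begin with the word $v$. We have
\[
P_j(1^l)\leq P_0(1^l)\quad\text{and}\quad P_j(1^l2v')=P_j(1^l)(1-t_{j+l})P_0(v').
\]
Hence $P_j(v)\leq\frac43P_0(v)\leq2\mu([v])$ for every $v$, where the last step uses $w_0\geq3/4$. Two copies of the chain can be coupled so that at each step they jump to $0$ together with probability at least $3/4$. So, given $i_1,\ldots,i_n$, the law of $Z_{n+g}$ is within $4^{-g}$ of $w$ in total variation. The conditional probability that $v$ starts at position $n+g+1$ is therefore at most $(1+2\cdot4^{-g})\mu([v])$, as required.

Now start from $x_0=0$. Once the word $21^j$ has occurred, the orbit contains $0,t_0,\ldots,t_j$, so it is $r$-dense for every $r>t_{j+1}$. This word has measure $w_j\geq t_j$. By Lemma~\ref{lem:hit} with $s=j$ and the Borel--Cantelli lemma, almost surely it occurs by time $O(j^2/t_j)$ for all large $j$. For $t_{j+1}<r\leq t_j$ we get $T_r(\ii,0)=O(j^2/r)$, and $j=O(\log\log(1/r))$.
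\end{proof}

\subsection{The mixing constant}
The number $1/4$ in \eqref{eq:gap} can be replaced by any $\phi<1/2$. The proof of Lemma~\ref{lem:hit} then gives the bound $(\frac12+\phi)^s$ for $M\geq2/((1-2\phi)p)$, and only constants change elsewhere.

The value $1/2$ is not allowed. On the middle-third Cantor set, let $\mu$ be the average of the Bernoulli measures $\mu'$ and $\mu''$ with weights $(\frac12,\frac12)$ and $(\frac13,\frac23)$. For $E$ and $F$ as in \eqref{eq:gap},
\[
\mu(E\cap F)\leq\mu(E)\min\{1,2\mu(F)\}\leq\mu(E)\big(\mu(F)+\tfrac12\big).
\]
Since $\rnu\geq\frac12\pi_*\mu'$, we have $\udim(\rnu)\leq\log2/\log3$. However, Theorem~\ref{thm:main} applied to $\mu''$ shows that the cover time has exponent $1$ with $\mu$-probability at least $1/2$.

\section{Open questions}\label{sec:open}

Proposition~\ref{prop:example} uses a constant map and cylinders of doubly exponentially small measure. It therefore leaves the following undecided.

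\begin{ques}
Does Theorem~\ref{thm:main} hold without the assumption $\dimL\Lambda>0$ when $\mu$ is a Bernoulli measure with positive weights? Is there an example like that of Proposition~\ref{prop:example} in which all the maps are injective?
\end{ques}

\end{document}
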